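\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[]{Finiteness theorems for Machin formulas and for multiplicative relations in linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
St\"ormer (1899) found all Machin formulas for $\pi$ with two terms, and Yamada (2018) proved finiteness for three terms. Multiplicative relations among Tribonacci numbers were also determined for up to three terms. We prove finiteness for any fixed number of terms in both problems, the second one for a wide class of linear recurrences with a dominant root. The common source is a bound, independent of the heights, for the coefficients of a minimal linear relation among logarithms of algebraic numbers that are very close to $1$.
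\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions on multiplicative dependence comes from the computation of $\pi$. Machin's formula $4\arctan(1/5)-\arctan(1/239)=\pi/4$ is an identity of the form
\begin{equation}\label{EqnMachin}
c_1\arctan\frac1{n_1}+\cdots+c_k\arctan\frac1{n_k}=\frac{\pi}{4}
\end{equation}
with distinct positive integers $n_j$ and non-zero rational numbers $c_j$. Such an identity gives a multiplicative relation among the numbers $(n_j+i)/(n_j-i)$. St\"ormer \cite{Stormer1,Stormer2} proved that there are exactly four of them with $k=2$ and $n_j>1$, and he found about a hundred with $k=3$. Finiteness for $k=3$ was proved more than a century later by Yamada \cite{Yamada}. For larger $k$ one has to discard formulas with a vanishing subsum, because of identities such as
\begin{equation}\label{EqnSplit}
\arctan\frac1n=\arctan\frac1{n+1}+\arctan\frac1{n^2+n+1}.
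\end{equation}
As far as we know, finiteness under this restriction has remained open for every $k\ge4$.

The analogous question for a linear recurrence $(u_n)$ concerns the equation
\begin{equation}\label{EqnRec}
u_{n_1}^{c_1}\cdots u_{n_k}^{c_k}=1
\end{equation}
in distinct indices $n_j$ and non-zero integers $c_j$. For Lucas sequences it is settled by the existence of primitive divisors, but that tool is not available for a typical recurrence of order three or more. Luca and Ziegler \cite{LucaZiegler} treated binary recurrences when the $c_j$ are bounded in advance, and G\'omez Ruiz and Luca \cite{GomezLuca} solved the case $k\le3$ for the Tribonacci numbers. For arbitrary $k$, B\'erczes, Hajdu, Ostafe and Shparlinski \cite{BHOS} gave upper bounds for the number of dependent tuples of indices in a box. Bilu and Luca \cite{BiluLuca} study a related problem for sums of two elements of finitely generated groups, partly under a weak $abc$ conjecture.

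In both problems the obstacle is the size of the $c_j$. By Loxton and van der Poorten \cite{LvdP}, multiplicatively dependent elements $\alpha_1,\dots,\alpha_k$ of a fixed number field, none of them a root of unity, satisfy a non-trivial relation with
$$
|c_j|\ll_k \prod_{l\ne j}h(\alpha_l),
$$
where $h$ is the absolute logarithmic Weil height. In general the heights cannot be removed from this estimate. We show that they can be removed for numbers close to $1$.

All algebraic numbers are taken inside $\C$. If $e^\lambda$ is algebraic, put
$$
\|\lambda\|=h(e^\lambda)+|\lambda|.
$$
This is a norm on the $\Q$-vector space of logarithms of algebraic numbers. For $0<\delta\le1$ we say that $\lambda$ is \emph{$\delta$-small} if
$$
0<|\lambda|\le\delta^{-1}e^{-\delta\|\lambda\|}.
$$
The condition becomes weaker as $\delta$ decreases, and any given non-zero logarithm satisfies it for some $\delta$. A \emph{circuit} is a $\Q$-linearly dependent family whose proper subfamilies are independent. Up to sign, a circuit satisfies exactly one relation with coprime integer coefficients, and these coefficients are all non-zero.

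\begin{theorem}\label{ThmMain}
Let $K$ be a number field of degree $D$ and let $0<\delta\le1$. Let $\lambda_1,\dots,\lambda_k$ be $\delta$-small logarithms of elements of $K$ that form a circuit, with relation $c_1\lambda_1+\cdots+c_k\lambda_k=0$ in coprime integers. Then
$$
\max_j|c_j|\le M_k\qquad\text{and}\qquad \max_j\|\lambda_j\|\le M_k\min_j\|\lambda_j\|,
$$
where $M_k=\exp(\kappa3^k)$ and $\kappa>0$ is effectively computable in terms of $D$ and $\delta$ alone.
\end{theorem}

Our first application is to St\"ormer's problem. Below, $\log_m$ denotes the logarithm iterated $m$ times.

\begin{corollary}\label{CoroMachin}
For each $k$, only finitely many tuples $(n_1,\dots,n_k)$ occur in a formula \eqref{EqnMachin} in which no non-empty subsum vanishes. More precisely, if $n=\max_j n_j$ is large then
$$
k\gg\log_3 n
$$
with an absolute and effective implied constant.
\end{corollary}

If no term of \eqref{EqnMachin} can be eliminated, that is, if the arctangents are $\Q$-linearly independent, then the $n_j$ determine the $c_j$. So there are only finitely many such formulas of each length. In the other direction, iterating \eqref{EqnSplit} from $n=1$ gives formulas with positive coefficients and $k\ll\log_2n$. We do not know the true order of growth.

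The deduction of Corollary \ref{CoroMachin} rests on the following observation. Suppose that $\sum_j c_j\lambda_j=0$, with rational $c_j$, is any relation among at most $k$ $\delta$-small logarithms of elements of $K$, and let $X>0$. Then
\begin{equation}\label{EqnGap}
\text{if no $\|\lambda_j\|$ lies in $(X,M_kX]$, we have}\quad\sum_{\|\lambda_j\|>X}c_j\lambda_j=0.
\end{equation}
Indeed, every relation is a sum of relations supported on circuits, and by Theorem \ref{ThmMain} no circuit has members on both sides of the gap.

Now let $\theta_n=2i\arctan(1/n)$. It is a logarithm of $(n+i)/(n-i)\in\Q(i)$, whose height is $\frac12\log(n^2+1)$ for even $n$ and $\frac12\log((n^2+1)/2)$ for odd $n$. Thus
$$
|\theta_n|\le 2/n\qquad\text{and}\qquad \log n-1\le\|\theta_n\|\le\log n+2,
$$
and every $\theta_n$ is $1/10$-small. Formula \eqref{EqnMachin} reads $\sum_jc_j\theta_{n_j}-\theta_1=0$. Write $M=M_{k+1}$. For some integer $0\le s\le k$, the interval $(M^s\|\theta_1\|,M^{s+1}\|\theta_1\|]$ contains none of the $k$ numbers $\|\theta_{n_j}\|$. By \eqref{EqnGap} the terms above this interval add up to zero, so by hypothesis there are no such terms. Therefore $\log n\le1+M^k\pi/2$, and the corollary follows.

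The theorem also applies to relations like \eqref{EqnSplit}, which come in infinite families. It shows that circuits of $k$ numbers $\arctan(1/n_j)$ have only finitely many coefficient vectors, and that they satisfy $\max_j n_j\le(2\min_j n_j)^{5M_k}$.

Our second application is to equation \eqref{EqnRec}, even modulo a finitely generated group.

\begin{corollary}\label{CoroRec}
Let $u_n=a_1\alpha_1^n+\cdots+a_r\alpha_r^n$, where $r\ge2$, the $a_l$ and $\alpha_l$ are non-zero algebraic numbers, and the $\alpha_l$ are distinct. Assume that $|\alpha_1|>|\alpha_l|$ for $l\ge2$ and that the group generated by the quotients $\alpha_l/\alpha_1$ is torsion-free. Let $\Gamma$ be a finitely generated subgroup of $\overline{\Q}^{\times}$ and let $k\ge1$. Then there are only finitely many $k$-tuples of distinct integers $n_j\ge0$, with $u_{n_j}\ne0$, such that
$$
u_{n_1}^{c_1}\cdots u_{n_k}^{c_k}\in\Gamma
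$$
for some non-zero integers $c_1,\dots,c_k$.
\end{corollary}

The hypotheses on the roots hold when all the $\alpha_l$ are positive, as for $2^n+3^n+5^n$. They also hold when the $\alpha_l$ are the conjugates of an irrational Pisot number, since by Mignotte \cite{Mignotte} every multiplicative relation among these conjugates has all its exponents equal. In particular, for each $k$, any $k$ distinct sufficiently large Tribonacci numbers are multiplicatively independent.

Corollary \ref{CoroRec} is proved in Section \ref{SecProofs}. It is not effective, because its proof uses Laurent's theorem \cite{Laurent}. Our argument does not apply to recurrences without a dominant root, which are allowed in the counting results of \cite{BHOS}.

The proof of Theorem \ref{ThmMain} plays two estimates against each other. The coefficients are bounded by a power of the ratio between the largest and the smallest norm, and this ratio is bounded by a power of its own logarithm. The first estimate uses Dirichlet's box principle, as is usual for small multiplicative relations. For the second we apply linear forms in logarithms to successive partial sums, a device familiar from Stewart's work on digits \cite{Stewart}. It is essential here that these bounds improve for numbers close to $1$. That improvement goes back to Shorey \cite{Shorey}, and we use it in the form given by Waldschmidt \cite{Waldschmidt}.

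\section{Proofs}\label{SecProofs}

We need two lower bounds. Let $K$ be a number field of degree $D$. The first is Liouville's inequality: if $\mu\ne0$ and $e^\mu\in K$, then
\begin{equation}\label{EqnLiouville}
|\mu|\ge2^{-D-1}e^{-Dh(e^\mu)}.
\end{equation}
This is clear for $|\mu|>1$. Otherwise $e^\mu\ne1$, and
$$
2|\mu|\ge|e^\mu-1|\ge e^{-Dh(e^\mu-1)}\ge 2^{-D}e^{-Dh(e^\mu)}.
$$
In particular, $\|\mu\|$ is bounded below by a positive number depending only on $D$.

The second is a special case of Theorem 9.1 in \cite{Waldschmidt}. We use case (i) of that theorem with $\log E^*=D\log E$. Our $A_j$ and $B$ are the logarithms of the parameters with those names in \cite{Waldschmidt}.

\begin{lemma}[Waldschmidt]\label{LemmaLFL}
Let $\lambda_1,\dots,\lambda_t$ be $\Q$-linearly independent logarithms of elements of $K$, and let $c_1,\dots,c_t$ be non-zero integers. Let $E\ge e$, $A_1,\dots,A_t$ and $B$ be real numbers such that, for each $j$,
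$$
A_j\ge\max\left\{h(e^{\lambda_j}),\,E|\lambda_j|,\,\log E\right\},\qquad
B\ge\max\left\{D\log E,\,\log|c_j|,\,\log\frac{DA_j}{\log E}\right\}.
$$
Then
$$
-\log|c_1\lambda_1+\cdots+c_t\lambda_t|\le C(t)D^{t+3}B\prod_{j=1}^t\frac{A_j}{\log E},
$$
where $C(t)$ is effective and depends only on $t$.
\end{lemma}

The explicit values in Chapter 9 of \cite{Waldschmidt} satisfy $\log C(t)\ll t\log(2t)$. We use this only to obtain the rate $3^k$ in Theorem \ref{ThmMain}.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Implied constants in this proof are effective and depend only on $D$ and $\delta$. The $\lambda_j$ are non-zero, so $k\ge2$. Put $H_j=\|\lambda_j\|$ and order the indices so that $H_1\le\cdots\le H_k$. Then $H_1\gg1$. Write
$$
T_j=H_j/H_1,\qquad T=T_k,\qquad \tau=\log T,\qquad c=\max_j|c_j|.
$$

We first bound $c$ in terms of $T$. Choose $j_0$ with $|c_{j_0}|=c$ and let
$$
Q=\lceil 2^{D+2}kT/\delta\rceil.
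$$
Dirichlet's theorem, applied to the $k-1$ numbers $c_j/c_{j_0}$ with $j\ne j_0$, gives an integer $1\le q\le Q^{k-1}$ and integers $m_1,\dots,m_k$ with $m_{j_0}=q$ and $|m_j-qc_j/c_{j_0}|\le1/Q$ for all $j$. The relation among the $\lambda_j$ shows that
$$
\mu:=\sum_jm_j\lambda_j=\sum_j\left(m_j-\frac{qc_j}{c_{j_0}}\right)\lambda_j .
$$
By the first expression, $e^\mu\in K$. By the second,
$$
Dh(e^\mu)\le D\|\mu\|\le\frac{DkTH_1}{Q}\le\delta H_1
\qquad\text{and}\qquad
|\mu|\le\frac{k\,e^{-\delta H_1}}{\delta Q}\le2^{-D-2}e^{-\delta H_1}.
$$
These bounds are incompatible with \eqref{EqnLiouville}, so $\mu=0$. As the $\lambda_j$ form a circuit and the $c_j$ are coprime, $(m_j)_j$ is an integer multiple of $(c_j)_j$. Thus $c$ divides $q$, and
\begin{equation}\label{EqnCoeff}
\log c\le(k-1)\log Q\ll k(\log k+\tau).
\end{equation}

Next we bound $T$. For $1\le t<k$ consider
$$
\Lambda_t=\sum_{j\le t}c_j\lambda_j=-\sum_{j>t}c_j\lambda_j.
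$$
The second expression gives
\begin{equation}\label{EqnUpper}
|\Lambda_t|\le kc\,\delta^{-1}e^{-\delta H_{t+1}}.
\end{equation}
Since $\lambda_1,\dots,\lambda_t$ are linearly independent, Lemma \ref{LemmaLFL} applies to the first expression. We take
$$
\log E=1+\delta H_1,\qquad A_j=\frac{e}{\delta}\,T_j\log E,\qquad B=D\log E+\log c+\log\frac{eDT}{\delta}.
$$
These choices are admissible: we have $A_j\ge eH_j$, $A_j\ge\log E$, and
$$
E|\lambda_j|\le e^{1+\delta H_1}\delta^{-1}e^{-\delta H_j}\le e/\delta\le A_j,
$$
while the conditions on $B$ are immediate. Comparing the lemma with \eqref{EqnUpper}, we find
$$
\delta H_{t+1}\le\log(kc/\delta)+C(t)D^{t+3}(e/\delta)^t\,B\,T_1\cdots T_t.
$$
By \eqref{EqnCoeff} and $H_1\gg1$, both $B$ and $\log(kc/\delta)$ are $\ll k^2(1+\tau)H_1$. Divide by $\delta H_1$ and take logarithms. This gives a constant $\kappa_1=\kappa_1(D,\delta)\ge1$ such that
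$$
\log T_{t+1}\le W+\sum_{j\le t}\log T_j,\qquad\text{where } W=\kappa_1k^2+\log(1+\tau).
$$
As $T_1=1$, induction yields $\log T_{t+1}\le2^{t-1}W$. In particular
$$
\tau\le2^k\kappa_1k^2+2^k\log(1+\tau).
$$
The inequality $\log x\le x/y+\log y$, with $x=1+\tau$ and $y=2^{k+1}$, shows that the last term is at most $(1+\tau)/2+(k+1)2^k$. Hence $\tau\ll k^22^k$, and then \eqref{EqnCoeff} gives $\log c\ll k^32^k$. Both quantities are $\ll3^k$.
\end{proof}

For Corollary \ref{CoroRec} we must also exclude identities that hold along arithmetic progressions of indices.

\begin{lemma}\label{LemmaIdentity}
Let $r\ge2$ and let $\rho_2,\dots,\rho_r\in\C^\times$ be distinct numbers of modulus less than $1$ that generate a torsion-free group $G$. Let $b_2,\dots,b_r\in\C^\times$ and put $v_n=1+\sum_{l=2}^rb_l\rho_l^n$. Let $s\ge1$, let $n_1,\dots,n_s$ be distinct integers, let $m_1,\dots,m_s$ be positive integers, and let $d_1,\dots,d_s$ be non-zero integers. Then the equality
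$$
\prod_{d_j>0}v_{n_j+tm_j}^{d_j}=\prod_{d_j<0}v_{n_j+tm_j}^{-d_j}
$$
fails for some $t\in\Z$.
\end{lemma}

\begin{proof}
Suppose that it holds for all $t$. The functions $t\mapsto g^t$, for $g\in G$, are linearly independent. So the same equality holds in the group algebra $\C[G]$, with $v_{n_j+tm_j}$ replaced by
$$
1+\sum_lb_l\rho_l^{n_j}[\rho_l^{m_j}].
$$

We reduce this to an identity in one variable. The group $G$ is a lattice in $G\otimes\R$, and $g\mapsto\log|g|$ extends to a linear form that is negative at every $\rho_l$. Hence the convex cone $\mathcal C$ spanned by the $\rho_l$ contains no line, and it has an extreme ray through one of the $\rho_l$. The points of $G$ on this ray are the powers $\rho^p$, $p\ge0$, of some $\rho\in G$ with $|\rho|<1$. Send $[\rho^p]$ to $y^p$, and send $[g]$ to $0$ for all other $g\in G\cap\mathcal C$. Because the ray is extreme, this defines a ring homomorphism $\C[G\cap\mathcal C]\to\C[y]$. Applying it, we obtain in $\C(y)$ the identity
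\begin{equation}\label{EqnOneVar}
\prod_{j=1}^sP(\rho^{n_j}y^{m_j})^{d_j}=1,\qquad P(y)=1+\sum_{(l,p):\ \rho_l=\rho^p}b_ly^p .
\end{equation}
The polynomial $P$ is non-constant and $P(0)=1$.

Fix a value of $\log\rho$ and use it to define $\rho^x$ for real $x$. Write the least modulus of a root of $P$ as $|\rho|^\beta$ with $\beta\in\R$. Let $P_0(y)=\prod_z(1-y/z)$, where $z$ runs over the roots of this modulus, with multiplicity. The roots of $P(\rho^{n_j}y^{m_j})$ of least modulus are precisely the roots of $P_0(\rho^{n_j}y^{m_j})$, and their modulus is $|\rho|^{(\beta-n_j)/m_j}$.

Let $\sigma$ be the largest of the numbers $(\beta-n_j)/m_j$, and let $J$ be the set of indices where it is attained. Only the factors with $j\in J$ vanish somewhere on the circle $|y|=|\rho|^\sigma$. Comparing zeros and poles on this circle in \eqref{EqnOneVar}, and then evaluating at $y=0$, we get
$$
\prod_{j\in J}P_0(\rho^{n_j}y^{m_j})^{d_j}=1.
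$$
For $j\in J$ we have $n_j=\beta-\sigma m_j$. Since the $n_j$ are distinct, the $m_j$ with $j\in J$ are distinct too. The substitution $y=\rho^\sigma x$ turns the last identity into
$$
\prod_{j\in J}F(x^{m_j})^{d_j}=1,\qquad F(x)=P_0(\rho^\beta x)=1+fx^w+O(x^{w+1}),
$$
where $f\ne0$ and $w\ge1$. If $j\in J$ is the index with the smallest $m_j$, then the coefficient of $x^{wm_j}$ on the left side is $d_jf\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CoroRec}]
It suffices to prove that, for every $k$ and $\Gamma$, the smallest index $\min_jn_j$ is bounded. Indeed, suppose it is at most $N$. Adjoin to $\Gamma$ all non-zero $u_n$ with $0\le n\le N$, and remove the term with the smallest index. Induction on $k$ then bounds the remaining indices.

Assume, then, that there is a sequence of solutions with $\min_jn_j\to\infty$. Put $\rho_l=\alpha_l/\alpha_1$ and $b_l=a_l/a_1$, so that
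$$
u_n=a_1\alpha_1^nv_n,\qquad v_n=1+\sum_{l=2}^rb_l\rho_l^n.
$$
We may enlarge $\Gamma$ so that it contains $a_1$ and $\alpha_1$. Our solutions then satisfy $\prod_jv_{n_j}^{c_j}\in\Gamma$. Let $K$ be a number field containing $\Gamma$ and all the $a_l$ and $\alpha_l$.

For large $n$ let $\lambda_n$ be the principal logarithm of $v_n$. No quotient of two distinct $\rho_l$ is a root of unity, so the Skolem--Mahler--Lech theorem shows that $v_n\ne1$ for large $n$. There is therefore an $\epsilon>0$ such that, for all large $n$,
$$
0<|\lambda_n|\le e^{-\epsilon n}\qquad\text{and}\qquad\|\lambda_n\|\le n/\epsilon.
$$
Thus these $\lambda_n$ are $\delta$-small for a fixed $\delta$. Also $\|\lambda_n\|\to\infty$ by \eqref{EqnLiouville}.

Let $\mu_1,\dots,\mu_g$ consist of $2\pi i$ and one non-zero logarithm of each member of a finite generating set of $\Gamma$. After decreasing $\delta$, these are $\delta$-small as well. Each of our solutions with large indices gives a relation
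$$
\sum_{j=1}^kc_j\lambda_{n_j}+\sum_{l=1}^ge_l\mu_l=0,\qquad e_l\in\Z.
$$
Let $X=\max_l\|\mu_l\|$. Far enough along the sequence, all the $\|\lambda_{n_j}\|$ exceed $M_{k+g}X$, and \eqref{EqnGap} gives $\sum_jc_j\lambda_{n_j}=0$. So the family $(\lambda_{n_j})_j$ contains a circuit. By Theorem \ref{ThmMain}, the coefficients of this circuit are at most $M_k$ in absolute value. Passing to a subsequence and relabelling, we find \emph{fixed} non-zero integers $d_1,\dots,d_s$ for which the equation
\begin{equation}\label{EqnFixed}
\prod_{d_j>0}v_{n_j}^{d_j}=\prod_{d_j<0}v_{n_j}^{-d_j}
\end{equation}
has solutions $(n_1,\dots,n_s)$ with distinct entries and arbitrarily large minimum.

Laurent's theorem \cite{Laurent} states that a closed subvariety of $(\C^\times)^N$ meets a finitely generated subgroup in a finite union of cosets of subgroups. Equation \eqref{EqnFixed} is a polynomial condition on the image of the homomorphism
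$$
\Z^s\to(\C^\times)^{(r-1)s},\qquad(n_j)_j\mapsto(\rho_l^{n_j})_{l,j}.
$$
Hence its solution set is a finite union of cosets of subgroups of $\Z^s$. One of these cosets contains infinitely many members of our sequence. In it we can choose two of them, $(n_j)_j$ and $(n_j')_j$, such that $m_j:=n_j'-n_j>0$ for all $j$. Then $(n_j+tm_j)_j$ satisfies \eqref{EqnFixed} for every $t\in\Z$, contrary to Lemma \ref{LemmaIdentity}.
\end{proof}

\section{Acknowledgements}

This note, including its proofs, was produced by an AI model.

\begin{thebibliography}{99}

\bibitem{BHOS} A. B\'erczes, L. Hajdu, A. Ostafe, I. E. Shparlinski, \emph{Multiplicative dependence in linear recurrence sequences}. Preprint (2025).

\bibitem{BiluLuca} Y. Bilu, F. Luca, \emph{Multiplicative dependence in the sumset of multiplicative groups}. Preprint (2026) arXiv:2607.28857.

\bibitem{GomezLuca} C. A. G\'omez Ruiz, F. Luca, \emph{Multiplicatively dependent triples of Tribonacci numbers}. Acta Arith. 171 (2015), 327--353.

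\bibitem{Laurent} M. Laurent, \emph{\'Equations diophantiennes exponentielles}. Invent. Math. 78 (1984), 299--327.

\bibitem{LvdP} J. H. Loxton, A. J. van der Poorten, \emph{Multiplicative dependence in number fields}. Acta Arith. 42 (1983), 291--302.

\bibitem{LucaZiegler} F. Luca, V. Ziegler, \emph{Multiplicative relations on binary recurrences}. Acta Arith. 161 (2013), 183--199.

\bibitem{Mignotte} M. Mignotte, \emph{Sur les conjugu\'es des nombres de Pisot}. C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984), 21.

\bibitem{Shorey} T. N. Shorey, \emph{Linear forms in the logarithms of algebraic numbers with small coefficients I}. J. Indian Math. Soc. 38 (1974), 271--284.

\bibitem{Stewart} C. L. Stewart, \emph{On the representation of an integer in two different bases}. J. Reine Angew. Math. 319 (1980), 63--72.

\bibitem{Stormer1} C. St\"ormer, \emph{Sur l'application de la th\'eorie des nombres entiers complexes \`a la solution en nombres rationnels de l'\'equation $c_1\operatorname{arctg}x_1+\cdots+c_n\operatorname{arctg}x_n=k\pi/4$}. Archiv Math. og Naturv. 19 (1896).

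\bibitem{Stormer2} C. St\"ormer, \emph{Solution compl\`ete en nombres entiers de l'\'equation $m\operatorname{arctang}\frac1x+n\operatorname{arctang}\frac1y=k\frac\pi4$}. Bull. Soc. Math. France 27 (1899), 160--170.

\bibitem{Waldschmidt} M. Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}. Grundlehren der mathematischen Wissenschaften 326, Springer, 2000.

\bibitem{Yamada} T. Yamada, \emph{Three-term Machin-type formulae}. Preprint (2018).

\end{thebibliography}
\end{document}
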